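# Quaternionic k-vector fields: the twistor correspondence without a metric, and the sharp dimension gap

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $M$ be a connected quaternionic manifold of dimension $4n$, $n\ge2$, with twistor space $Z$. Write locally $T_{\mathbb C}M=E\otimes H$, and fix a torsion-free quaternionic connection $\nabla$. Let $\mathfrak D$ be the component of $\nabla$ that maps $\Lambda^kE\otimes S^mH$ to $E^*\otimes\Lambda^kE\otimes S^{m+1}H$.

For $1\le k\le 2n+1$, let $\mathcal Q_k(M)$ be the space of pairs
$$X\in\Gamma(\Lambda^kE\otimes S^kH),\qquad \beta\in\Gamma(\Lambda^{k-1}E\otimes S^{k+1}H)$$
satisfying
$$\mathfrak DX=\mathrm{id}_E\wedge\beta,\qquad \mathfrak D\beta+\rho\lrcorner X=0. \tag{1}$$
Here $\rho\in\Gamma(E^*\otimes E^*\otimes S^2H)$ is a curvature term defined in §2. For $k\le2n$, the section $X$ determines $\beta$. We call the solutions *quaternionic $k$-vector fields*.

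### Previous results

* Moriyama and Nitta [MN] proved that $\mathcal Q_k(M)\cong H^0(Z,\Lambda^kTZ)$ when $M$ is quaternionic Kähler and $k\le 2n$. For $\mathbb HP^n$ the dimension is
$$D(n,k)=\binom{2n+k+2}{k}\binom{2n+1}{k}.$$
Prolongation theory [BCEG] bounds solution spaces of this kind by the flat dimension.
* Belmans and Smirnov [BS] computed the polyvector fields on the twistor spaces of Wolf spaces. With the recently announced proof of the LeBrun–Salamon conjecture [LS], this covers compact positive quaternionic Kähler manifolds.
* Among all non-flat quaternionic manifolds, the largest possible dimension is known for $k=1$. It is $4n^2-4n+9$, by Kruglikov, Winther and Zalabová [KWZ].
* Beyond infinitesimal symmetries, such submaximal dimensions are known for few equations. Examples are almost Einstein scales [ŠG] and metrics compatible with a Grassmannian structure [CE]. I know of no sharp bound for $\mathcal Q_k$ with $k\geq 2$.

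### New results

The first result removes the metric hypothesis from the main theorem of [MN]. Its proof uses the standard Penrose transform method [S, B].

**Theorem A.** *On every quaternionic manifold, $\mathcal Q_k(M)\cong H^0(Z,\Lambda^kTZ)$. For $k\le 2n-1$ the first equation in (1) implies the second. For a quaternionic Kähler metric $\rho=0$, so (1) recovers the definition in [MN].*

The main result determines, for every $n\geq2$ and every $k$, how large this space can be on a non-flat manifold. Define polynomials $c_j(t)$ and $d_j(t)$ by their coefficients, in increasing powers starting at $t^0$. The $d_j$ are needed only in the proof.

| $j$ | $c_j$ | $d_j$ |
|---|---|---|
| 0 | 1, 2, 4, 2, 1 | 0, 0, 1 |
| 1 | 2, 14, 22, 29, 2, −22, 6, 15, −6, −4, 2 | 0, 0, 4, 10, −6, −16, 8, 13, −6, −4, 2 |
| 2 | 2, 26, 86, 58, −28, −8, 13, 2, 4, −4, −3, 2 | −1, 6, 13, −2, −19, 4, 16, −4, −5, 2 |
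| 3 | 4, 39, 94, 80, 6, −45, 4, 31, −6, −10, 2, 1 | 0, 6, 16, −13, −20, 24, 12, −19, −2, 7, 0, −1 |
| 4 | 6, 32, 58, 60, 8, −24, 5, 10, −4, −2, 1 | 0, 4, 4, −4, −1, 2 |
| 5 | 4, 13, 22, 20, 2, −1 | 0, 1 |
| 6 | 1, 2, 4, 2, 1 | 0 |

With square brackets denoting a coefficient, put
$$\mathfrak S(n,k)=[\sigma^kt^k]\ \frac{(1+\sigma)^{2n-4}\sum_{j}c_j(t)\sigma^j}{(1+\sigma t)(1-t)^{2n-2}(1-t^2)^4}.$$

**Theorem B.** *Let $M^{4n}$, $n\ge2$, be a connected quaternionic manifold that is not everywhere locally isomorphic to $\mathbb HP^n$. Then*
$$\dim_{\mathbb C}\mathcal Q_k(M)\le\mathfrak S(n,k)<D(n,k)\qquad(1\le k\le2n+1).$$
*One non-flat quaternionic structure on $\mathbb R^{4n}$ attains $\mathfrak S(n,k)$ for all $k$ simultaneously.*

No compactness or completeness is assumed. The formula gives $\mathfrak S(n,1)=4n^2-4n+9$, in agreement with [KWZ], and
$$\mathfrak S(n,2)=4n^4-8n^3+49n^2-65n+69.$$
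In dimension eight the values are as follows.

| $k$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $D(2,k)$ | 35 | 280 | 840 | 1050 | 462 |
| $\mathfrak S(2,k)$ | 17 | 135 | 454 | 626 | 300 |

The bound applies in particular to quaternionic Kähler manifolds. Sharpness is claimed in the class of all quaternionic manifolds.

To prove Theorem B, we degenerate any non-flat twistor space to a model defined by a pencil of binary cubics (§3). We then count the polyvector fields on every model (§§4–6) and compare the counts (§7). The degeneration is analogous to Penrose's plane-wave limit. The corresponding reduction of the curvature tensor at a point appears in [KWZ].

## 2. Proof of Theorem A

We have $Z=\mathbb P(H)$. At $[h]\in Z$, the horizontal part of $T^{0,1}Z$ is $E\otimes h$, and this complex structure is integrable [S]. The connection gives a smooth splitting $T^{1,0}Z=E(1)\oplus\mathcal O(2)$.

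Let $\nu$ be the canonical $\mathcal O(-2)$-valued vertical vector. A $k$-vector is uniquely of the form $X+\nu\wedge\beta$, with $X\in\Lambda^kE(k)$ and $\beta\in\Lambda^{k-1}E(k+1)$.

We use $\bar\partial_\xi Y=[\xi,Y]\bmod T^{0,1}$. Parallel transport preserves the complex structures of the fibres, so the splitting is holomorphic along each fibre. Hence $X+\nu\wedge\beta$ is holomorphic along the fibres exactly when $X$ and $\beta$ come from sections of $\Lambda^kE\otimes S^kH$ and $\Lambda^{k-1}E\otimes S^{k+1}H$.

Write $\bar\partial_e$ and $\nabla_e$ for derivatives along the horizontal lift of $e\otimes h$. Since $\nabla$ is torsion-free,
$$\bar\partial_e\nu=-e,\qquad \bar\partial_ee'=\nabla_ee'+\rho(e,e')\nu .$$
This defines $\rho$. Up to sign,
$$\rho(e,e')=\omega_H\big(R^H(e\otimes h,e'\otimes h')h,h\big)/\omega_H(h,h').$$
By integrability the numerator vanishes for $h'=h$. So $\rho(e,e')$ is a quadratic polynomial in $h$, independent of $h'$. In the quaternionic Kähler case $R^H(e\otimes h,e'\otimes h')$ is a multiple of $hh'\in S^2H$, which preserves $\mathbb Ch$. Thus $\rho=0$ in that case.

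The Leibniz rule gives
$$\bar\partial_e(X+\nu\wedge\beta)=(\nabla_eX-e\wedge\beta)+\nu\wedge\big(\nabla_e\beta+\rho(e,\cdot)\lrcorner X\big).$$
The vanishing of this expression is the system (1).

Finally, suppose $k<2n$ and the first equation holds, so that the right side is $\nu\wedge\gamma(e)$. The horizontal part of $\bar\partial^2=0$ says that $e\wedge\gamma(e')=e'\wedge\gamma(e)$. Hence $e'\wedge e\wedge\gamma(e)=0$ for all $e'$, and so $e\wedge\gamma(e)=0$. Polarizing, $e\wedge\gamma(e')$ is both symmetric and skew in $e,e'$. It therefore vanishes, and $\gamma=0$. ∎

## 3. Degeneration to a model

### The models

Put $m=2n-4$. Let $P=(P_1,P_2)$ be a pair of cubics in $u=(u_1,u_2)$. With $\pi,x_1,x_2\in V=\mathbb C^2$, define
$$Y_P=\{(\pi,u,x):\ \pi\ne0,\ \ \pi\wedge x_i=P_i(u)\ (i=1,2)\},\qquad Z_P=(Y_P\times\mathbb C^m)/\mathbb C^*.$$
The coordinates $\pi$, $u$ and $y\in\mathbb C^m$ have weight 1, and $x$ has weight 2.

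Over $\pi_0\neq0$ use the coordinates $w_i=x_{i0}/\pi_0$, and over $\pi_1\ne0$ use $x_{i1}/\pi_1$. Then $Z_P\to\mathbb P^1$ is obtained from the total space of $\mathcal O(1)^{2n}$ by regluing with
$$w\mapsto w+P(u)/(\pi_0\pi_1). \tag{2}$$

Let $J(a,b)=(-\bar b,\bar a)$. Call a pencil of cubics *real* if it is invariant under $f\mapsto\overline{f\circ J}$. Let $a_k(P)$ be the dimension of the space of algebraic $k$-vector fields on $Z_P$.

**Proposition 1.** *If $M$ is not flat, there is a real pencil $\langle P_1,P_2\rangle$ such that $h^0(Z,\Lambda^kTZ)\le a_k(P)$ for all $k$.*

### A normal form

Let $L\subset Z$ be a twistor line. Its normal bundle is $E\otimes\mathcal O(1)$, where $E$ now denotes a single fibre. Use the coordinates $\zeta=\pi_1/\pi_0$ and $v\in E$.

Cover $L$ by two discs. Over each, identify a neighbourhood in $Z$ with a neighbourhood of the zero section in the normal bundle. The Taylor series of the transition map is $\exp(\xi_1+\xi_2+\cdots)$. Here $\xi_j$ is a section of the sheaf $\mathcal T_j$ of vector fields of the form $v^{j+1}\partial_v+v^j\partial_\zeta$.

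The Euler sequence gives
$$0\to S^jE^*(-j)\to (S^{j+1}E^*\otimes E)(-j)\oplus S^jE^*(1-j)^{\oplus2}\to\mathcal T_j\to0.$$
Thus $H^1(\mathcal T_1)=0$. Also $H^1(\mathcal T_2)$ is the space of cubic maps $W:E\to E$ modulo those of the form $Q(v)v$. After changing the two charts, we may assume
$$\xi_1=0,\qquad \xi_2=W(v)\partial_v/(\pi_0\pi_1). \tag{3}$$

Changes of charts that preserve $\xi_1=0$ have equal degree-one parts. They therefore change $\xi_2$ by a coboundary, and the class $[W]$ is an invariant of $L\subset Z$. The real structure of $Z$ preserves this class. Hence
$$W(Jv)\equiv cJW(v)\pmod{\mathbb Cv} \tag{4}$$
for a constant $c\neq0$, where $J$ is the quaternionic structure of $E$.

**Lemma 2.** *$M$ is flat if and only if $[W]=0$ for every twistor line.*

*Proof.* A line in $\mathbb P^{2n+1}$ has $[W]=0$.

For the converse we follow the path-geometry viewpoint of [Č]. By Kodaira's theorem, the deformations of $L$ form a complex $4n$-manifold. The twistor lines form a maximal totally real submanifold of it. Since the normal bundle is $\mathcal O(1)^{2n}$, these curves are locally the solutions of a system $v''=F(\zeta,v,v')$.

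We use the following fact [F]. The trace-free part of $\partial^3F/\partial v'^3$ is a tensor, and it vanishes identically exactly when the solutions are the geodesics of a projective structure.

In the charts (3), consider the curve through the origin with slope $p$. Modulo $O(p^4)$, the function $v+W(v)/\zeta$ must grow at most linearly at infinity. Therefore
$$v=p\zeta-W(p)\zeta^2+O(p^4),\qquad F(0,0,p)=-2W(p)+O(p^4).$$
Any point of $L$ can serve as the origin. So if all the classes $[W]$ vanish, the tensor vanishes along all twistor lines, and hence identically. The curves are then geodesics of a holomorphic projective structure near $L$.

Its Weyl tensor is a section of $\Lambda^2T^*\otimes T^*\otimes T$. On each curve $T=\mathcal O(2)\oplus\mathcal O(1)^{2n}$, so this bundle is negative and the Weyl tensor vanishes. The developing map identifies a simply connected neighbourhood of $L$ with a neighbourhood of a line in $\mathbb P^{2n+1}$.

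The real structure becomes an antiprojective involution having an invariant line without fixed points. It is therefore the standard quaternionic involution, and $M$ is locally $\mathbb HP^n$. ∎

*Proof of Proposition 1.* Choose $L$ with $[W]\neq0$. There is a vector $v$ with $W(v)\notin\langle v,Jv\rangle$. Otherwise $W(v)\wedge v\wedge Jv\equiv0$. Treating $v$ and $\bar v$ as independent variables would give $W(v)\wedge v\equiv0$, that is, $[W]=0$.

We can therefore choose a $J$-invariant splitting
$$E=U\oplus E'\oplus E'',\qquad U=\langle v,Jv\rangle,\quad\dim E''=2,$$
such that the component $P:U\to E''$ of $W$ is nonzero. By (4), the span of $P_1,P_2$ is invariant under $f\mapsto\overline{f\circ J}$. This antilinear map squares to $-1$ on cubics, so the span is a real pencil.

For this proof only, give the coordinates $u,y,w$ on the three summands the orders $1,2,3$, and give $\zeta$ order 0. Every monomial of $\xi_j$ with $j\ge2$ has order at least 0. Equality holds only for the terms $u^3\partial_w$. So the transition map acts on tensors as the map (2), plus terms that strictly raise the order.

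A nonzero holomorphic $k$-vector field on $Z$ has nonzero Taylor series along $L$ in both charts. Their parts of lowest order are related by (2), so they define a section on $Z_P$. Fibrewise polynomial sections of a fixed order are sections of an algebraic vector bundle on $\mathbb P^1$, and are thus algebraic.

Hence the graded space of $H^0(Z,\Lambda^kTZ)$ for the order filtration embeds in the algebraic sections on $Z_P$. ∎

### Three types of pencil

If a real pencil has a base point, it also has the antipodal one. If it contains a cube, it also contains the conjugate cube. So, after a linear change of coordinates, there are three cases:

* **Type I:** $\langle u_1^3,u_2^3\rangle$.
* **Type II:** $\langle u_1^2u_2,u_1u_2^2\rangle$.
* **General type:** no base point and no cube.

**Lemma 3.** *For type II, $Z_P$ is the twistor space of a non-flat quaternionic structure on $\mathbb R^{4n}$.*

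*Proof.* Take $P=(u_1^2u_2,-u_1u_2^2)$, so that $P\circ J=J\circ P$. Then $(\pi,u,x,y)\mapsto(J\pi,Ju,(J\otimes J)x,Jy)$ induces a free antiholomorphic involution of $Z_P$.

A section of $Z_P\to\mathbb P^1$ consists of linear maps $u(\pi),y(\pi)$ and a quadratic solution $x(\pi)$ of the two equations. These solutions form an affine space over $\{x_i=w_i(\pi)\pi:\ w \text{ linear}\}$. A real linear map is determined by its value at one $\pi\ne0$, and this value is arbitrary. So exactly one real section passes through each point, and the real sections are parametrized by $\mathbb R^{4n}$.

Their normal bundles are extensions of $\mathcal O(1)^{2n-2}$ by $\mathcal O(1)^2$, hence equal to $\mathcal O(1)^{2n}$. A complex manifold with a free real structure, fibred by such real curves, is the twistor space of a quaternionic manifold [PP]. By (2), $[W]\ne0$ on the zero section. ∎

## 4. A formula for the number of polyvector fields

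Let $N_P(s,t)$ be the Hilbert series of the algebraic polyvector fields on $Y_P$. The variable $s$ records the polyvector degree, and $t$ records the weight.

The cone $Y_P\times\mathbb C^m$ has the volume form $d\pi\,du\,dw\,dy$, of weight $2n+2$. This form turns wedging with the Euler field into contraction on forms. By Cartan's formula, the wedge complex is exact on global sections of weight $\delta\ne-2n-2$. Its cycles of degree $k+1$ are the sections of $\Lambda^kTZ_P(\delta)$. Consequently
$$a_k(P)=[s^kt^0]\ \frac{N_P(s,t)}{1+s}\left(\frac{1+s/t}{1-t}\right)^{m}. \tag{5}$$
Taking $n=2$ also shows that
$$N_P(-1,t)\in\mathbb Z\,t^{-6}. \tag{6}$$

### The ring of functions

Put $B=\mathcal O(Y_P)$, $F_i=\pi\wedge x_i-P_i(u)$ and $\Phi=(1-t)^{-2}(1-t^2)^{-4}$.

Suppose the pencil has no base point. Then $\{\pi=0\}$ has codimension two in the complete intersection $F_1=F_2=0$. Therefore
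$$B=\mathbb C[\pi,u,x]/(F_1,F_2),\qquad B(t)=(1+t+t^2)^2\,\Phi. \tag{7}$$

For type II, take $P_i=qu_i$ with $q=u_1u_2$, and adjoin a variable $z$ of weight 2. Then
$$\begin{gathered}B=\mathbb C[\pi,u,x,z]/(F_1,\ F_2,\ z\pi-u_1x_2+u_2x_1,\ x_1\wedge x_2+qz),\\ B(t)=(1+2t+4t^2+2t^3+t^4)\,\Phi.\end{gathered} \tag{8}$$
Indeed, if $q$ is regarded as a variable, these five equations are the Plücker relations of $\mathrm{Gr}(2,5)$. The ring in (8) is thus a hypersurface section of the Cohen–Macaulay cone over $\mathrm{Gr}(2,5)$. It has dimension six. The locus $\pi=0$ has dimension four, and its complement is $Y_P$. The Pfaffian resolution gives the Hilbert series $(1-4t^3+4t^5-t^8)(1-t)^{-4}(1-t^2)^{-5}$, which simplifies as stated.

In both cases $\pi_0,\pi_1$ is a regular sequence. Put $\bar B=B/(\pi)$.

### A Koszul complex on the pencil

Let $\Lambda=B\otimes\bigwedge[\partial_\pi,\partial_u,\partial_x]$. Its series is
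$$\Lambda(s,t)=B(t)(1+s/t)^4(1+s/t^2)^4.$$
The polyvector fields on $Y_P$ are the elements of $\Lambda$ killed by contraction with both $dF_1$ and $dF_2$.

From now on, sheaves live on the projective line with coordinates $[\lambda_1:\lambda_2]$. Write $F_\lambda=\sum\lambda_iF_i$, and similarly $P_\lambda,x_\lambda,u_\lambda$. Contraction with $dF_\lambda$ is a differential $\Lambda\otimes\mathcal O\to\Lambda\otimes\mathcal O(1)$, of degree $-1$ and weight 3.

Let $\mathcal I\subset\mathcal Z\subset\Lambda\otimes\mathcal O$ be its boundaries and cycles, and put $\mathcal H=\mathcal Z/\mathcal I$. Then $N_P=h^0(\mathcal Z)$.

We compute in $K(\mathbb P^1)=\mathbb Z[\ell]/(\ell-1)^2$, where $\ell=[\mathcal O(1)]$ and $\chi(\ell^a)=a+1$. With $\varepsilon=s/t^3$ we have $\Lambda=[\mathcal Z]+\varepsilon\ell[\mathcal I]$. Also $H^1(\mathcal I)=0$, because $\mathcal I$ is a quotient of $\Lambda\otimes\mathcal O(-1)$. Hence $h^1(\mathcal Z)=h^1(\mathcal H)$, and
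$$N_P=\chi\!\left(\frac{\Lambda(s,t)+\varepsilon\ell[\mathcal H]}{1+\varepsilon\ell}\right)+h^1(\mathcal H). \tag{9}$$

Up to signs and the identification $V\cong V^*$, the differential is
$$\partial_{x_i}\mapsto\lambda_i\pi,\qquad\partial_\pi\mapsto x_\lambda,\qquad\partial_{u_j}\mapsto\partial_jP_\lambda.$$
It kills a subbundle $V(-1)$ of $\langle\partial_x\rangle\otimes\mathcal O$, with quotient $V(1)$. Locally, the complex is therefore the tensor product of $\bigwedge (V(-1))$ with the Koszul complex of $(\pi,x_\lambda,\partial P_\lambda)$.

Let $\mathcal G$ be the Koszul homology of $(x_\lambda,\partial P_\lambda)$ on $\bar B$, viewed as a subquotient of $\bar B\otimes\bigwedge[\partial_\pi,\partial_u]\otimes\mathcal O$. Then $\mathcal H$ has a filtration with quotients
$$\mathcal H^{(i)}=(s/t^2)^i\,\Lambda^iV\otimes\mathcal G(-i),\qquad i=0,1,2, \tag{10}$$
in which $\mathcal H^{(2)}$ is a subsheaf and $\mathcal H^{(0)}$ is a quotient. In particular $[\mathcal H]=(1+st^{-2}\ell^{-1})^2[\mathcal G]$.

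Everything is $SL(V)$-equivariant. Everything also preserves the grading $r$ given by
$$r(x)=r(\partial_\pi)=1,\quad r(\pi)=r(\partial_x)=-1,\quad r(z)=2,\quad r(u)=r(\partial_u)=0.$$

Let $R=\mathbb C[u]$. For an $R\otimes\mathcal O$-module $G$, let $K(G)$ be the homology of $G\otimes\bigwedge[\partial_u]$ under $\partial_{u_j}\mapsto\partial_jP_\lambda$. Let $\tau$ be the structure sheaf of the two points $\lambda_1\lambda_2=0$, so that $[\tau]=2(\ell-1)$. We write graded direct sums of sheaves as series in $s$ and $t$.

## 5. Pencils without base points

Here $\bar B=\mathbb C[x]\otimes A$, where $A=R/(P_1,P_2)$ has Hilbert function $1,2,3,2,1$. The sequence $x_\lambda$ is regular, so
$$\mathcal G=\bigoplus_{j\ge0}t^{2j}S^jV\otimes K(A)(j). \tag{11}$$
The pieces of (10) in $r$-degree $r$ are copies of $K(A)(r)$, with $r=j-i\ge-2$. Their multiplicities $g_r(s,t)$ are given by the formal expansion
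$$\sum_r g_r\ell^r=(1+st^{-2}\ell^{-1})^2(1-t^2\ell)^{-2}.$$

### Type I

The complex is a tensor product of two one-variable complexes, which gives
$$K(A)=(1+t)^2(1+s)^2\mathcal O+t^2(1+t)(1+s)\tau. \tag{12}$$
Only $r=-2$ contributes to $H^1$, and in that degree only $\mathcal H^{(2)}$ is nonzero. Hence
$$h^1(\mathcal H)=s^2t^{-4}(1+t)^2(1+s)^2. \tag{13}$$

### General type

We claim that
$$\begin{aligned}K(A)={}&\mathcal O+2t\mathcal O+t^2\mathcal O(2)\\&+s\big[\mathcal O+\mathcal O(-2)+4t\mathcal O+t^2(\mathcal O+\mathcal O(2))\big]\\&+s^2\big[\mathcal O(-2)+2t\mathcal O+t^2\mathcal O\big].\end{aligned} \tag{14}$$
The complex splits into strands $A_{d-4}\to A_{d-2}^{2}\to A_d$, for $0\le d\le8$. Since $A$ is Gorenstein, the strands $d$ and $8-d$ are dual. The strands $d=0,1$ have zero differential. Three cases remain.

*Strand $d=2$.* No $P_\lambda$ is a cube, so its two partial derivatives are independent. The cokernel of $\mathcal O(-1)^2\to\mathcal O^3$ is therefore $\mathcal O(2)$.

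*Strand $d=3$.* The ideal $(\partial P_\lambda)$ contains either all cubics or all cubics vanishing at the double root of $P_\lambda$. As the pencil has no base point, $\mathcal O^4\to\mathcal O(1)^2$ is onto.

The sections of the kernel form the stabilizer of the pencil in $\mathfrak{gl}_2$. If this stabilizer contained a non-scalar, then by reality it would contain a nonzero element of $\mathfrak{su}(2)$. The pencil would then be spanned by monomials, and so be of type I or II. Thus the kernel has rank 2, degree $-2$ and exactly one section up to scale. It is $\mathcal O\oplus\mathcal O(-2)$.

*Strand $d=4$.* Applying both contractions to $\partial_{u_1}\wedge\partial_{u_2}$ gives the Jacobian of $P$, which spans the socle $A_4$. So this element generates a free summand over the exterior algebra of the two contractions. That summand is acyclic, and its complement contributes $\mathcal O^4$.

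This proves (14).

Next, all connecting maps from $H^0$ to $H^1$ in the filtration (10) vanish. Such a map preserves $r$ and the weight, so it preserves the power $t^e$ in (14). It raises $i$, so it lowers the power of $s$ in (14).

* For $e=1$, all summands are $\mathcal O(r)$, which cannot have both $H^0$ and $H^1$.
* For $e=2$, nonzero $H^1$ requires $r=-2$, where only $i=2$ occurs.
* For $e=0$, both $H^0$ and $H^1$ occur only when $r=0$. Then $H^0$ occurs at $s^0,s^1$ and $H^1$ at $s^1,s^2$, so no map lowers the power of $s$.

Thus $h^1(\mathcal H)=\sum_r g_r\,h^1(K(A)(r))$.

The classes of (12) and (14) differ by $2(\ell-1)(1+s)(t^3+s)$. Formula (9) now gives
$$\frac{N_{\rm I}-N_{\rm gen}}{1+s}=\frac{s^2}{t^2}+s\sum_rg_r\big(2-h^1(\mathcal O(r-2))+h^1(\mathcal O(r))\big).$$
All coefficients on the right are nonnegative. By (5),
$$a_k(\mathrm{gen})\le a_k(\mathrm I). \tag{15}$$

## 6. The pencil of type II

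Put $\mathfrak m=(u_1,u_2)$ and $\bar R=(R\otimes\mathcal O)/(u_\lambda)=\bigoplus_{a\ge0}t^a\mathcal O(a)$. Set $\theta=t^2\tau/(1-t)$. We need four elementary Koszul homologies:
$$\begin{aligned}
K_1=K(R/q\mathfrak m)&=(1+2t)\mathcal O+t^2\mathcal O(2)+t\theta+s\big[(2+2t)\mathcal O+t\mathcal O(1)+\theta\big]+s^2\mathcal O,\\
K_2=K(R/q)&=(1+2t)\mathcal O+\theta+s\big[2\mathcal O+t\mathcal O(1)+\theta\big],\\
K_3=K(\bar R/q\mathfrak m)&=\mathcal O+t\mathcal O(1)+\theta+s\big[t^{-1}\mathcal O(-1)+2\mathcal O(1)+t(\mathcal O(3)+\tau)+2\theta\big]\\
&\qquad+s^2\big[t^{-1}\mathcal O(1)+\mathcal O(2)+t^{-1}\theta\big],\\
K_4=K(\bar R/q)&=(\mathcal O+t\mathcal O(1)+\theta)(1+s/t)^2 .
\end{aligned}$$
These are read off weight by weight from the following descriptions.

* The ring $R/q$ has basis $1,u_1^a,u_2^a$ with $a\ge1$. The differential is $\partial_{u_1}\mapsto\lambda_2u_2^2$, $\partial_{u_2}\mapsto\lambda_1u_1^2$.
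* The ring $R/q\mathfrak m$ has the additional basis element $q$. The image of $\partial_{u_j}$ gains the term $2\lambda_jq$.
* On $\bar R$ the differential is $\partial_{u_j}\mapsto\lambda_jq$, and $q$ acts as $-\lambda_1\lambda_2$.

**Lemma 4.** *We have $\mathcal G=\bigoplus_{j,b\ge0}t^{2j+2b}S^jV\otimes G_{j,b}(j)$. The $(j,b)$ summand has $r=j+2b$, and for $j,b\geq 1$,*
$$G_{0,0}=K_1,\qquad G_{j,0}=K_3,\qquad G_{0,b}=K_2+sK_4(2),\qquad G_{j,b}=K_4+sK_4(2).$$

*Proof.* Let $\mathcal K$ be the Koszul complex of $x_\lambda$ on $\bar B$. Let $\mathcal K_{j,b}$ be its component of type $S^jV$ with $r=j+2b$. It suffices to determine these complexes up to $R\otimes\mathcal O$-linear quasi-isomorphism, and then apply $K$.

*The case $b=0$.* By (8), the component of $\bar B$ of type $S^jV$ with $r=j$ is $S^jV\otimes\mathfrak m^j/q\mathfrak m^{j+1}$. So $\mathcal K_{0,0}=R/q\mathfrak m$. For $j\ge1$, the complex $\mathcal K_{j,0}$ is $S^jV$ tensored with
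$$u_\lambda:\ (\mathfrak m^{j-1}/q\mathfrak m^{j})\otimes\mathcal O(-1)\longrightarrow(\mathfrak m^j/q\mathfrak m^{j+1})\otimes\mathcal O.$$
This map is injective where $\lambda_1\lambda_2\neq0$, hence injective as a map of sheaves. Its cokernel is $(\bar R/q\mathfrak m)(j)$.

*The case $b\ge1$.* The ring $\bar B$ is Cohen–Macaulay, and $z$ vanishes identically on none of its components. So $z$ is a nonzerodivisor.

In $\bar B/z$ we have $x_1\wedge x_2=0$, so its part of $r$-degree $j$ has pure type $S^jV$. Hence $\mathcal K/z\mathcal K$ has components only for $b=0,1$. It follows that $z:\mathcal K_{j,b-1}\to\mathcal K_{j,b}$ is an isomorphism for $b\ge2$. For $b\ge1$ we may therefore invert $z$.

On $B_z=\mathbb C[u,x,z^{\pm1}]/(x_1\wedge x_2+qz)$, both $\pi$ and $x_\lambda$ are regular sequences. So $\mathcal K_z$ is quasi-isomorphic to the Koszul complex of $\pi$, with generators $V(1)$, on
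$$B_z/(x_\lambda)=(R/q)[z^{\pm1}]\otimes\bigoplus_j S^jV\otimes\mathcal O(j).$$

Write $(x_1,x_2)=(-\lambda_2x',\lambda_1x')$. Then $z\pi=u_\lambda x'$, so the differential is $u_\lambda/z$ times the standard Koszul differential of $x'$.

Each isotypic component is thus the direct sum of two complexes $u_\lambda:R/q\to R/q$, in degrees $(1,0)$ and $(2,1)$. For $j=0$ the first is replaced by $R/q$ alone. Both maps are injective as maps of sheaves. Their cokernels are $(\bar R/q)(j)$ and $s(\bar R/q)(j+2)$. ∎

Putting $\Xi=(1-t^2\ell)^{-2}$, we obtain
$$[\mathcal G]=[K_1]+(\Xi-1)[K_3]+\frac{t^2}{1-t^2}\Big([K_2]+(\Xi-1+s\ell^2\Xi)[K_4]\Big). \tag{16}$$

**Lemma 5.** *For type II,*
$$h^1(\mathcal H)=\frac{s^2}{t^4}\Big[(1+s)(1+s+2t)+2st+t^2(1+2t+2s)+\frac{(1+s)t^4}{1-t^2}\Big].$$

*Proof.* By Lemma 4, $\mathcal G$ is a sum of torsion sheaves and line bundles of nonnegative degree. So $H^1(\mathcal H)$ is a quotient of $H^1(\mathcal H^{(2)})$, which counts the trivial summands of $\mathcal G$:
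$$h^1(\mathcal H^{(2)})=\frac{s^2}{t^4}\Big[(1+s)(1+s+2t)+2st+\sum_{b\ge1}t^{2b}(1+2t+2s)\Big].$$

A class survives in $H^1(\mathcal H)$ if $\mathcal H^{(0)}$ and $\mathcal H^{(1)}$ have no component with the same degree, weight, $r$ and $SL(V)$-type. This applies to three groups of terms.

* The term $(1+s)(1+s+2t)$ has $r=-2$, which forces $i=2$.
* The term $2st$ has $r=-1$ and weight $-3$. The only piece with $i<2$ and $r=-1$ comes from $K_1$ with $i=1$, and it has weight at least $-2$.
* The term $t^{2b}\cdot1$ is $SL(V)$-invariant, of degree 2 and weight $2b-4$, with $r=2b-2$. A competing piece would have $i=j\in\{0,1\}$. It would require a term $s^2t^{-2}$ in $G_{0,b-1}$ or a term $st^{-2}$ in $G_{1,b-1}$. There is no such term.

It remains to find the coefficients of $s^2t^{2b-3}$ and $s^3t^{2b-4}$ for $b\ge1$. These involve distinct powers of $t$, so (6) determines them. By (8) and (16), the $\chi$-term of (9) at $s=-1$ equals
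$$t^{-6}+2t^{-3}+t^{-2}-2t^{-1}.$$
Hence the two coefficients are $(2,2)$ for $b=1$, and $(0,1)$ for $b\ge2$. ∎

## 7. Proof of Theorem B

Every term of (9) is now an explicit rational function. For type I use (7) and (11)–(13). For type II use (8), (16) and Lemma 5. Recall that $\chi(f)=f(1)+f'(1)$ for a function $f(\ell)$. Substituting $s=\sigma t$ and clearing denominators gives
$$N_{\rm II}=\Phi\sum_jc_j(t)\sigma^j,\qquad \frac{N_{\rm II}-N_{\rm I}}{1+s}=\Phi\sum_jd_j(t)\sigma^j, \tag{17}$$
with the polynomials listed in §1. By (5), $a_k(\mathrm{II})=\mathfrak S(n,k)$.

**Type II dominates type I.** Take partial sums twice in the table. This shows that each $d_j/(1-t)^2$ has nonnegative coefficients, apart from the constant term of
$$d_2/(1-t)^2=-1+4t+22t^2+\cdots.$$
The only negative coefficient of $(-1+22t^2)/(1-t^2)^4$ is also its constant term. Therefore, coefficientwise,
$$\frac{N_{\rm II}-N_{\rm I}}{1+s}\ \ge\ t^2+4\sigma t^2+4\sigma^2t-\sigma^2 .$$

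Let $e_j$ and $f_j$ be the coefficients of $(1+\sigma)^m$ and $(1-t)^{-m}$. By (5),
$$a_k(\mathrm{II})-a_k(\mathrm I)\ge e_kf_{k-2}+4e_{k-1}f_{k-2}+4e_{k-2}f_{k-1}-e_{k-2}f_k .$$
If $e_{k-2}f_k=0$, the right side is nonnegative. Otherwise it equals
$$e_{k-2}f_{k-2}\,\frac{m(4k+6)}{k(k-1)}>0.$$
Together with (15), this shows that $a_k(P)\le\mathfrak S(n,k)$ for every real pencil.

**The bound and its sharpness.** Theorem A and Proposition 1 now give $\dim\mathcal Q_k(M)\le\mathfrak S(n,k)$ for every non-flat $M$. The manifold of Lemma 3 is non-flat and has at least $a_k(\mathrm{II})$ independent quaternionic $k$-vector fields. It therefore attains the bound for every $k$.

**The gap is strict.** The flat model $P=0$ has $N_0=(1+\sigma)^6/(1-t)^6$ and $a_k(0)=D(n,k)$.

Take $n=2$. The map (2) is the identity plus terms that raise the ordinary degree in $(u,w)$. Passing to lowest-degree parts, as in Proposition 1, bounds the number of sections of $\Lambda^jTZ_P(\delta)$ by the corresponding number for $P=0$. In the exceptional weight $-6$, both $N_0$ and $N_{\rm II}$ consist of the single term $\sigma^6$. Hence $(N_0-N_{\rm II})/(1+s)$ has nonnegative coefficients.

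By the second table of §1, its coefficient of $\sigma^jt^j$ is positive for $1\le j\le5$. For general $n$, take $j=\min(k,5)$. Then $0\le k-j\le m$, so $e_{k-j}f_{k-j}>0$. Formula (5) gives $D(n,k)>\mathfrak S(n,k)$. ∎

**Remark.** Types I and II tie for $k=1$, so both are submaximally symmetric. For $n=k=2$ they give $a_2=117$ and $a_2=135$. Thus the number of symmetries alone does not identify the extremal model.
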